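\documentclass[11pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\tD}{\tilde D}
\newcommand{\tB}{\tilde B}
\newcommand{\tC}{\tilde C}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}
\title{Two loop $\MSbar$ gap equation of the refined Gribov-Zwanziger Lagrangian with massive quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We derive the complete two loop $\MSbar$ Gribov gap equation of the refined Gribov-Zwanziger Lagrangian in the Landau gauge. The gluon, the localizing ghosts and each quark flavour have independent masses. The result is in closed form and also yields the two loop Faddeev-Popov ghost propagator at zero momentum. When the refinement is removed we recover the known gap equations for massless quarks in three and four dimensions, and we correct the one for massive quarks.

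\section{Introduction.}

At high energy Quantum Chromodynamics (QCD) is well described by quarks and gluons with nearly free propagators. At low energy this fails, and even fixing the gauge becomes a problem. Gribov showed that the Landau gauge condition has many solutions on one gauge orbit, \cite{1}. He proposed confining the path integral to the region where the Faddeev-Popov operator is positive. This introduces a mass $\gamma$, which is tied to the coupling constant by a gap equation. The gluon propagator then vanishes at zero momentum and the ghost propagator is enhanced. Zwanziger cast the restriction as a local Lagrangian, which is renormalizable, \cite{2,3,4}. Gracey used it to obtain the two loop gap equation for massless quarks in four dimensions, \cite{5}, corrected in \cite{6}, and in three dimensions, \cite{7}. Ford and Gracey added a quark mass, \cite{8}.

Lattice simulations, however, find a gluon propagator which is non-zero at zero momentum and a ghost which is not enhanced, \cite{9}. This decoupling behaviour is described by the refined Gribov-Zwanziger Lagrangian, \cite{10}, in which the gluon has a mass $m$ and the localizing ghosts have a mass $M$. Its gap equation and vacuum energy have been studied at one loop, \cite{4,10,11}, and so have its propagators and renormalization group flow, \cite{12,13}. Ford and Gracey singled out the two loop gap equation of the refined theory as the next problem, and expected it to be difficult because of the number of scales. We know of no solution since. The nearest two loop result is for a gluon mass with no horizon term, \cite{14}.

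The purpose of this article is to solve that problem, for all colour structures and for arbitrary $m$, $M$ and quark masses. The result is (\ref{gap}). We integrate out the localizing ghosts and compute the vacuum energy instead of the mixed expectation value used in \cite{5,8}. The horizon term then multiplies each tensor structure of the triple gluon vertex by a scalar function, and the whole calculation can be done by hand. As a by-product we find that the massive quark terms of \cite{8} contain a spurious logarithm.

The article is arranged as follows. Section two derives the bare two loop vacuum energy in $d$ dimensions, and section three reduces it to master integrals. In section four we renormalize it and obtain the gap equation and the ghost propagator. Section five compares special cases with published results, and section six contains our conclusions.

\section{Formalism.}

We work in Euclidean space of dimension $d=4-2\epsilon$ with the bare Lagrangian, \cite{10},
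\begin{align}
L ={}& L^{\rm QCD}+\tfrac12 m^2A^a_\mu A^a_\mu+\bar\phi^{ac}_\mu({\cal M}+M^2)^{ab}\phi^{bc}_\mu-\bar\omega^{ac}_\mu({\cal M}+M^2)^{ab}\omega^{bc}_\mu \nonumber\\
&+\frac{i\gamma^2}{\sqrt2}f^{abc}A^a_\mu(\phi^{bc}_\mu+\bar\phi^{bc}_\mu)-\frac{dN_A\gamma^4}{2g^2}\,.
\end{align}
Here $L^{\rm QCD}$ is the Landau gauge Lagrangian with $\Nf$ quarks of masses $m_f$, and ${\cal M}$ is the Faddeev-Popov operator. The usual $\bar\omega c\phi$ vertex has been removed by a shift of $\omega$. The group invariants $C_A$, $T_F$ and $N_A$ are as in \cite{8}, and we put
\begin{equation}
a=\frac{g^2}{16\pi^2}\,,\qquad \kappa=C_A\gamma^4\,.
\end{equation}
Write $A_\mu=A_\mu^aT^a$ with hermitian adjoint generators, so that ${\cal M}=p^2+gA\cdot p$ with $p=-i\partial$. The localizing ghosts appear quadratically and their determinants cancel. Integrating them out leaves
\begin{equation}
S_H=\frac{\kappa}{2C_A}\int d^dx\,\Big(\tr\, A_\mu\frac{1}{{\cal M}+M^2}A_\mu-\frac{dN_A}{g^2}\Big)\,. \label{SH}
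\end{equation}
The horizon condition states that the bracket has zero expectation value. Equivalently, the vacuum energy is stationary in $\kappa$.

With $s=p^2$ we define
\begin{equation}
N=\frac1s\,,\quad G=\frac1{s+M^2}\,,\quad D=\frac1{s+m^2+\kappa G}\,,\quad B=DG\,,\quad C=DG^2\,.
\end{equation}
A tilde denotes division by $s$, so $\tD=D/s$. The gluon propagator is $\delta^{ab}P_{\mu\nu}D$, where $P_{\mu\nu}$ is the transverse projector. Its poles are at $s=-x_\pm$, with
\begin{equation}
x_\pm=\tfrac12\Big[m^2+M^2\pm\sqrt{(m^2-M^2)^2-4\kappa}\Big]\,.
\end{equation}
We assume $\kappa>0$, $M^2\geq0$, $m^2+M^2\geq0$ and $m^2M^2+\kappa>0$. Then ${\rm Re}\,x_\pm\geq0$. The poles may be real or complex and $m^2$ may be negative.

Our measure and tadpole integrals are
\begin{equation}
\int_p=16\pi^2\Big(\frac{\mu^2e^{\gamma_E}}{4\pi}\Big)^\epsilon\int\frac{d^dp}{(2\pi)^d}\,,\qquad T_\varphi=\int_p\varphi(p^2)\,.
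\end{equation}
In units of $N_A/(16\pi^2)$ the bare vacuum energy density to two loops is
\begin{equation}
{\cal E}=-\frac{d\kappa}{2C_Aa}+e_1+a\Big[C_Ae_2+T_F\sum_fe_f\Big]\,, \label{E}
\end{equation}
where $e_1=-\frac12(d-1)\int_p\ln D$ up to terms independent of $\kappa$. Hence
\begin{equation}
\Big(\frac{\partial}{\partial\kappa},\frac{\partial}{\partial m^2},\frac{\partial}{\partial M^2}\Big)e_1=\frac{d-1}2\,\big(T_B,\,T_D,\,-\kappa T_C\big)\,. \label{de1}
\end{equation}

To find $e_2$ take $p_1+p_2+p_3=0$, $s_i=p_i^2$ and $\Delta=s_1s_2-(p_1\cdot p_2)^2$. The Gram determinant $\Delta$ is symmetric in the three momenta. A subscript $i$ on a function means that it is evaluated at $s_i$. We expand (\ref{SH}) to first order in $g$, using $\tr\,T^aT^bT^c=\frac i2C_Af^{abc}$ and $p_3\cdot A(p_2)=-p_1\cdot A(p_2)$. The result has the same tensor structure as the Yang-Mills term, and their sum is
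\begin{equation}
S_3=-igf^{abc}\int w_{13}\;p_1\cdot A^b(p_2)\;A^a(p_1)\cdot A^c(p_3)\,,\qquad w_{ij}=1-\tfrac14\kappa G_iG_j\,.
\end{equation}
For polarizations $\varepsilon_i$ the vertex is therefore $-2igf^{abc}V$, where $V$ is the cyclic sum of $w_{13}(p_1\cdot\varepsilon_2)(\varepsilon_1\cdot\varepsilon_3)$. It contributes $-\frac13\int D_1D_2D_3\sum V^2$ to $e_2$.

Each gluon has $d-2$ polarizations normal to the plane of the momenta. It has one more, $n_i$, obtained by rotating $p_i/|p_i|$ through a right angle in that plane. With a suitable orientation $p_1\cdot n_2=\sqrt{\Delta/s_2}$ and cyclically, while $n_i\cdot n_j=p_i\cdot p_j/\sqrt{s_is_j}$. Since $V$ vanishes unless the number of normal polarizations is zero or two,
\begin{equation}
\sum V^2=\frac{\Delta\,{\cal V}}{s_1s_2s_3}\,,\qquad {\cal V}=(d-2)\sum_{i<j}s_is_jw_{ij}^2+\Big(\sum_{i<j}w_{ij}\,p_i\cdot p_j\Big)^2 .
\end{equation}

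The quartic term of (\ref{SH}) is $(\kappa g^2/2C_A)\,\tr\,A_\mu G(A\cdot p)G(A\cdot p)GA_\mu$. It has three contractions.
\begin{itemize}
\item Pairing the two outer fields gives the colour factor $C_A^2N_A$ and the numerator $(d-1)\,p_1\cdot P(p_2)\cdot p_1=(d-1)\Delta/s_2$.
\item The crossed pairing gives $\frac12C_A^2N_A$ and $p_2\cdot P(p_1)P(p_2)\cdot p_1=-\Delta\,p_1\cdot p_2/(s_1s_2)$.
\item Pairing each outer field with its neighbour leaves zero momentum on the middle line and vanishes by transversality. For $M=0$ this is understood as a limit.
\end{itemize}
The only other gluonic graphs are the Yang-Mills figure of eight and the Faddeev-Popov ghost loop. They give the first two terms in the total
\begin{align}
e_2=\frac{(d-1)^3}{4d}T_D^2+\int_{p_1}\!\int_{p_2}\Delta\Big\{&\tfrac12\tD_1N_2N_3-\tfrac13\tD_1\tD_2\tD_3{\cal V}\nonumber\\
&+\tfrac12\kappa G_3\Big[(d-1)C_1\tD_2-\tfrac12\tB_1\tB_2\,p_1\cdot p_2\Big]\Big\}\,. \label{e2}
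\end{align}
The quark loop is transverse, so only its Lorentz trace is needed. Writing $q=m_f^2$,
\begin{equation}
e_f=-2\int_k\int_l D\big((k-l)^2\big)\frac{(d-2)\,k\cdot l+d\,q}{(k^2+q)(l^2+q)}\,. \label{ef}
\end{equation}

The refined Lagrangian is renormalizable with no new renormalization constants, \cite{4,10}. The bare parameters are
\begin{equation}
\kappa_{\rm o}=\frac{\kappa}{Z_AZ_c}\,,\quad m^2_{\rm o}=\frac{m^2}{Z_AZ_c}\,,\quad M^2_{\rm o}=\frac{M^2}{Z_c}\,,\quad a_{\rm o}=\frac{a}{Z_AZ_c^2}\,,
\end{equation}
so that $\kappa_{\rm o}/a_{\rm o}=Z_c\kappa/a$. We need the $\MSbar$ values, \cite{5},
\begin{align}
Z_AZ_c&=1+\big(\tfrac{35}{12}C_A-\tfrac43T_F\Nf\big)\frac a\epsilon+O(a^2)\,,\nonumber\\
Z_c&=1+\frac{3C_Aa}{4\epsilon}+C_A\Big[\frac{16T_F\Nf-35C_A}{32\epsilon^2}+\frac{95C_A-40T_F\Nf}{96\epsilon}\Big]a^2+O(a^3)\,. \label{Z}
\end{align}
Quark mass renormalization first matters at three loops.

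\section{Master integrals.}

Bold symbols denote $d$-dimensional integrals, and $l_x=\ln(x/\mu^2)$. The one loop bubble is
\begin{equation}
\bI_1(x)=\int_p\frac1{s+x}=-\frac x\epsilon+I_1(x)+O(\epsilon)\,,\qquad I_1(x)=x(l_x-1)\,.
\end{equation}
Let $\bI_2(x,y,z)$ be the two loop integral of $1/[(s_1+x)(s_2+y)(s_3+z)]$. It is known from \cite{15,16}, and in the subtracted form used by Martin, \cite{17}, it reads
\begin{align}
\bI_2&=\frac1\epsilon\big[\bI_1(x)+\bI_1(y)+\bI_1(z)\big]+(x+y+z)\frac{1-\epsilon}{2\epsilon^2}+I_2+O(\epsilon)\,, \label{I2}\\
I_2&=\sum_{\rm cyc}\Big[2xl_x-\tfrac52x-\tfrac12(y+z-x)l_yl_z\Big]-\tfrac12\Lambda\Phi\,,
\end{align}
where $\Lambda=x^2+y^2+z^2-2xy-2yz-2zx$ and
\begin{equation}
\Phi(x,y,z)=\int_0^1dt\,\frac{\ln[tx+(1-t)y]-\ln[t(1-t)z]}{tx+(1-t)y-t(1-t)z}\,. \label{Phi}
\end{equation}
The product $\Lambda\Phi$ is the dilogarithmic function $\xi$ of \cite{8,15}. We use (\ref{Phi}) because it fixes the branches. With principal logarithms it is analytic when all arguments have positive real part, as is $\bI_2$, so (\ref{I2}) holds for our complex masses. Boundary values follow by continuity. Two special cases are
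\begin{align}
I_2(x,y,0)&=(x-y)\Big[\Li\Big(1-\frac xy\Big)+\tfrac12l_y^2\Big]-xl_xl_y+2xl_x+2yl_y-\tfrac52(x+y)\,,\nonumber\\
\Phi(q,q,x)&=\frac{4\Psi}{x\rho}\,,\qquad \Psi=\Li(v)+\tfrac14\ln^2(-v)+\tfrac12\zeta(2)\,, \label{Psi}
\end{align}
with $\rho=\sqrt{1-4q/x}$ and $v=(\rho-1)/(\rho+1)$.

Every sunset in (\ref{e2}) has the numerator $\Delta=-\frac14\Lambda(s_1,s_2,s_3)$. We call this integral $\bJ$. Cancelling the numerator against the propagators gives
\begin{equation}
\bJ(x,y,z)=-\tfrac14\Big[\Lambda\bI_2(x,y,z)+\sum_{\rm cyc}(x+y-z)\bI_1(x)\bI_1(y)\Big]\,. \label{J}
\end{equation}
Let $J$ be the same combination of the finite functions $I_2$ and $I_1$. Inserting (\ref{I2}),
\begin{equation}
\bJ=J-\frac1{4\epsilon}\sum_{\rm cyc}x(x-3y-3z)\bI_1(x)-\frac{X-3Y}{8\epsilon^2}+\frac{X-Y-6Z}{8\epsilon}+O(\epsilon)\,, \label{Jpole}
\end{equation}
where $X=x^3+y^3+z^3$, $Y=\sum_{\rm cyc}x^2(y+z)$ and $Z=xyz$. The standard differential equation
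\begin{equation}
\partial_x(\Lambda\Phi)=(x-y-z)\Phi+2l_x-l_y-l_z-\frac{y-z}x(l_y-l_z)
\end{equation}
shows that derivatives bring in no new functions:
\begin{align}
\partial_xI_2={}&l_x-\tfrac12+\tfrac12(l_yl_z-l_xl_y-l_xl_z)-\tfrac12(x-y-z)\Phi\,, \label{dI}\\
\partial_xJ={}&-\tfrac34\big[(x-y-z)I_2+I_1(x)I_1(y)+I_1(x)I_1(z)-I_1(y)I_1(z)\big]\nonumber\\
&+\tfrac14(x-y-z)\big[I_1(x)-x-y-z\big]-\tfrac12\big[yI_1(y)+zI_1(z)\big]\,. \label{dJ}
\end{align}

We now apply partial fractions. For a rational function $\varphi$ with pole part $\sum_xc_x(\varphi)/(s+x)$, and a symmetric function $F$, define
\begin{equation}
[\varphi_1,\varphi_2,\varphi_3]F=\sum_{x,y,z}c_x(\varphi_1)c_y(\varphi_2)c_z(\varphi_3)F(x,y,z)\,,\qquad t_\varphi=\sum_xc_x(\varphi)I_1(x)\,.
\end{equation}
The sums run over $\{x_+,x_-,0,M^2\}$. For $\varphi=s^nG^jD$, with $n=-1,0,1$ and $j=0,1,2$,
\begin{equation}
c_{x_\pm}=\pm\frac{x_\pm-M^2}{x_+-x_-}\,\frac{(-x_\pm)^n}{(M^2-x_\pm)^j}\,,\quad
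c_0=\frac{\delta_{n,-1}(M^2)^{1-j}}{x_+x_-}\,,\quad
c_{M^2}=\frac{\delta_{j,2}(-M^2)^n}{\kappa}\,. \label{res}
\end{equation}
The remaining cases are $c_0(N)=c_{M^2}(G)=1$ and $c_{M^2}(sG)=-M^2$. When poles merge, a term $1/(s+x)^{k+1}$ acts as $(-\partial_x)^k/k!$.

We substitute $2p_1\cdot p_2=s_3-s_1-s_2$ and its permutations in (\ref{e2}), multiply out, and relabel the lines. The braces become ${\cal S}_0+(d-2){\cal S}_1$, where
\begin{align}
{\cal S}_0={}&\tfrac12[\tD,N,N]-\tfrac14[sD,\tD,\tD]-\tfrac12[D,D,\tD]\nonumber\\
&+\frac\kappa8\Big(4[C,G,\tD]+2[B,\tB,G]-[\tB,\tB,sG]\nonumber\\
&\qquad\quad-[\tB,\tB,sD]+2[sB,\tB,\tD]+2[B,B,\tD]\Big)\nonumber\\
&-\frac{\kappa^2}{64}\Big([\tC,\tC,sD]-4[C,\tC,D]+2[sC,\tC,\tD]+2[C,C,\tD]\nonumber\\
&\qquad\quad+2[sC,\tB,\tB]-4[\tC,sB,\tB]+4[\tC,B,B]\Big)\,,\nonumber\\
{\cal S}_1={}&-[D,D,\tD]+\frac\kappa2\Big([B,B,\tD]+[C,G,\tD]\Big)-\frac{\kappa^2}{16}[C,C,\tD]\,. \label{S}
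\end{align}
The brackets see only pole parts. The entries $sD$ and $sG$ also have a constant part, equal to one. By angular averaging, each of the four brackets containing them gives an extra term $\frac{d-1}dT_{s\varphi_1}T_{s\varphi_2}$, where $\varphi_1$ and $\varphi_2$ are its other entries. Adding the figure of eight, and reducing (\ref{ef}) in the same way, we obtain
\begin{align}
e_2&=\frac{(d-1)(d-2)}4T_D^2-\frac{d-1}d\Big(\frac\kappa4T_B^2+\frac{\kappa^2}{64}T_C^2\Big)+\big({\cal S}_0+(d-2){\cal S}_1\big)\bJ\,,\nonumber\\
e_f&=(d-2)\bI_1(q)\big[\bI_1(q)-2T_D\big]-\sum_xc_x(D)\big[(d-2)x+4q\big]\bI_2(x,q,q)\,. \label{exact}
\end{align}
These expressions are exact in $d$.

\section{Two loop gap equation.}

Terms of ${\cal E}$ which do not depend on $\kappa$ are irrelevant, and we drop them in this section together with terms of $O(\epsilon)$. The tadpoles are
\begin{equation}
T_D=-\frac{m^2}\epsilon+t_D\,,\qquad T_B=\frac1\epsilon+t_B\,,\qquad T_C=t_C\,,
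\end{equation}
up to $O(\epsilon)$. Wherever a tadpole multiplies a pole we keep it unexpanded. We write
\begin{equation}
P=m^2T_D+\kappa T_B=-T_{sD}\,,\qquad Q=\kappa M^2T_C\,.
\end{equation}
By (\ref{de1}) and (\ref{Z}), the $\kappa$ derivative of the $O(a^0)$ part of ${\cal E}$ is
\begin{equation}
-\frac{3d}{8\epsilon}+\frac{d-1}2T_B=\tfrac32t_B-\tfrac14\,. \label{oneloop}
\end{equation}

At the next order we apply the brackets to (\ref{Jpole}). This involves the moments $\nu_n=\sum_xc_xx^n$, which are read off from the expansion $\sum_n(-1)^n\nu_n/s^{n+1}$ of the pole part at large $s$. For example, $(\nu_0,\nu_1,\ldots)$ is $(1,m^2,m^4-\kappa,\ldots)$ for $D$ and $(0,-1,-m^2,\kappa-m^4,\ldots)$ for $\tD$. The second term of (\ref{Jpole}) becomes $-U/(4\epsilon)$, with
\begin{equation}
U=\sum_{\rm cyc}\Big\{\nu_0^{(2)}\nu_0^{(3)}T_{s^2\varphi_1}+3\big(\nu_1^{(2)}\nu_0^{(3)}+\nu_0^{(2)}\nu_1^{(3)}\big)T_{s\varphi_1}\Big\}\,,
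\end{equation}
where $\nu_n^{(i)}$ belongs to $\varphi_i$. Only seven brackets fall off slowly enough to contribute to the poles:
\begin{equation}
\begin{array}{l|cccc}
 & U & X & Y & Z\\ \hline
{}[D,D,\tD] & 5P+6m^2T_D & \kappa & 2\kappa & 0\\
{}[\tD,N,N] & -P & \kappa & 0 & 0\\
{}[sD,\tD,\tD] & 6m^2T_D & 0 & 0 & \kappa\\
\kappa[C,G,\tD] & 3Q-3\kappa T_B & 0 & -\kappa & 0\\
\kappa[B,\tB,G] & -3\kappa T_B & 0 & -\kappa & 0\\
\kappa[sB,\tB,\tD] & -3\kappa T_B & 0 & -\kappa & 0\\
\kappa[B,B,\tD] & 0 & 0 & 0 & -\kappa
\end{array} \label{table}
\end{equation}
Put ${\cal S}={\cal S}_0+2{\cal S}_1$. The coefficient of $aC_A$ in ${\cal E}$ is the sum of four pieces. They come from the tree term, the counterterms in $e_1$, the products of tadpoles in (\ref{exact}), and the sunsets, and are respectively
\begin{align}
{\rm (i)}\quad&\kappa\Big(\frac{35}{16\epsilon^2}-\frac{295}{96\epsilon}+\frac{95}{96}\Big)\,,\nonumber\\
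{\rm (ii)}\quad&\Big(\frac3{2\epsilon}-1\Big)\Big(-\frac{35}{12}P+\frac34Q\Big)\,,\nonumber\\
{\rm (iii)}\quad&\tfrac32t_D^2-\tfrac3{16}\kappa t_B^2-\tfrac3{256}\kappa^2t_C^2-\Big(\frac3\epsilon-5\Big)m^2T_D-\Big(\frac3{8\epsilon}-\frac1{16}\Big)\kappa T_B\nonumber\\
&+\kappa\Big(\frac3{16\epsilon^2}-\frac1{32\epsilon}+\frac1{64}\Big)\,,\nonumber\\
{\rm (iv)}\quad&{\cal S}J+\Big(\frac{59}{8\epsilon}-\frac{11}2\Big)m^2T_D+\Big(\frac{19}{4\epsilon}-\frac{13}4\Big)\kappa T_B-\Big(\frac9{8\epsilon}-\frac34\Big)Q\nonumber\\
&+\kappa\Big(-\frac{19}{8\epsilon^2}+\frac{27}{8\epsilon}-\frac98\Big)\,.
\end{align}
The poles multiplying $m^2T_D$, $\kappa T_B$ and $Q$ cancel separately, and so does the double pole. Apart from ${\cal S}J$ and the three squares, the sum is
\begin{equation}
\frac{29}{12}m^2T_D-\frac{13}{48}\kappa T_B+\kappa\Big(\frac{13}{48\epsilon}-\frac{23}{192}\Big)\,.
\end{equation}
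The last explicit pole cancels the pole of $T_B$, and the pole of $m^2T_D$ is independent of $\kappa$.

For each flavour, the coefficient of $aT_F$ has three pieces. They come from the tree term, the counterterms, and $e_f$ expanded with (\ref{I2}):
\begin{align}
{\rm (i)}\quad&\kappa\Big(-\frac1{\epsilon^2}+\frac4{3\epsilon}-\frac5{12}\Big)\,,\qquad\qquad{\rm (ii)}\quad\Big(\frac2\epsilon-\frac43\Big)P\,,\nonumber\\
{\rm (iii)}\quad&-\sum_xc_x(D)(2x+4q)I_2(x,q,q)-4ql_qt_D-\Big(\frac2\epsilon-2\Big)P+\kappa\frac{(1-\epsilon)^2}{\epsilon^2}\,.
\end{align}
This sum is finite too, since its remaining pole $-2\kappa/(3\epsilon)$ cancels that of $\frac23P$.

Setting $\partial{\cal E}/\partial\kappa=0$ gives our main result, the two loop $\MSbar$ gap equation
\begin{equation}
\boxed{\;1=C_A\Big[\frac34t_B-\frac18\Big]a+\frac{C_A}2\,\frac{\partial}{\partial\kappa}\Big[C_AW_A+T_F\sum_fW_f\Big]a^2+O(a^3)\;} \label{gap}
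\end{equation}
where, with $q=m_f^2$,
\begin{align}
W_A={}&({\cal S}_0+2{\cal S}_1)J+\frac32t_D^2-\frac3{16}\kappa t_B^2-\frac3{256}\kappa^2t_C^2\nonumber\\
&+\frac{29}{12}m^2t_D-\frac{13}{48}\kappa t_B-\frac{23}{192}\kappa\,, \label{WA}\\
W_f={}&-\sum_xc_x(D)(2x+4q)I_2(x,q,q)-4ql_qt_D+\frac23(m^2t_D+\kappa t_B)+\frac7{12}\kappa\,. \label{Wf}
\end{align}
These are finite sums of logarithms and dilogarithms with the algebraic coefficients (\ref{res}). The derivative is taken at fixed $m$, $M$ and $m_f$. It is given in closed form by (\ref{dI}), (\ref{dJ}) and $\partial x_\pm/\partial\kappa=\mp1/(x_+-x_-)$. The equation is real, because the set of poles and residues is invariant under complex conjugation.

The same functions determine the Faddeev-Popov ghost $2$-point function $\Gamma_c(p^2)$ at low momentum. As $A_\mu$ is transverse, each of the two outer vertices of the ghost self-energy supplies a factor of the external momentum. Thus, for bare quantities,
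\begin{equation}
\lim_{p\to0}\frac{\Gamma_c(p^2)}{p^2}=1-\frac{g^2}{dN_A}\big\langle\tr\,A_\mu{\cal M}^{-1}A_\mu\big\rangle\,. \label{nopole}
\end{equation}
The one particle reducible contraction, which must be omitted here, is the third one listed above (\ref{e2}). This is the known relation between the no pole and horizon conditions, \cite{2,18}. To evaluate (\ref{nopole}) in the refined theory, add a second copy of (\ref{SH}) with coefficient $\kappa'$ and with $M=0$. The right side of (\ref{nopole}) is then $-(2C_Aa/d)\,\partial{\cal E}/\partial\kappa'$ at $\kappa'=0$.

Label the two copies by $j$, with $(\kappa_j,G_j)$ equal to $(\kappa,G)$ or $(\kappa',N)$. The derivation of (\ref{e2}) is unchanged, except that now $D^{-1}=s+m^2+\sum_j\kappa_jG_j$ and $w_{12}=1-\frac14\sum_j\kappa_jG_j(s_1)G_j(s_2)$, and the quartic term is summed over $j$. So (\ref{S}) and (\ref{exact}) hold with two rules.
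\begin{itemize}
\item A term with one explicit $\kappa$ is summed over $j$, with $\kappa_j$, $G_j$, $B=DG_j$ and $C=DG_j^2$.
\item A term with an explicit $\kappa^2$ is summed over $j$ and $k$, with $\kappa_j\kappa_k$ and $C=DG_jG_k$. Two entries of type $B$ become $DG_j$ and $DG_k$.
\end{itemize}
Terms of the second kind have no poles in $\epsilon$, and the entries of (\ref{table}) are additive in $j$. The renormalization therefore goes through as before, and the same rules apply to (\ref{WA}) and (\ref{Wf}). We obtain
\begin{equation}
\lim_{p\to0}\frac{\Gamma_c(p^2)}{p^2}=1-C_A\Big[\frac34t_{\tD}-\frac18\Big]a-\frac{C_A}2\frac{\partial}{\partial\kappa'}\Big[C_AW_A+T_F\sum_fW_f\Big]_{\kappa'=0}a^2+O(a^3)\,. \label{ghost}
\end{equation}
The derivative acts inside the brackets through $\partial D/\partial\kappa'=-D^2/s$. The resulting poles at $s=0$ are at most double, and the derivatives of $J$ which they call for are finite.

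If $M=0$, then ${\cal E}$ depends only on $\kappa+\kappa'$. In that case (\ref{ghost}) vanishes precisely when (\ref{gap}) holds, so the ghost is enhanced for all gluon and quark masses. If $M\neq0$, imposing (\ref{gap}) leaves $-\frac34C_AaM^2t_{\tB}$ at leading order, which is non-zero, as found in \cite{10}. Equation (\ref{ghost}) supplies the two loop correction.

\section{Special cases.}

We first set $m=M=0$, with $\kappa=1$ as the unit, so that $x_\pm=\pm i$. Then $G=N$, $sB=D$, $\tD=sC=B$, $\tB=C=N-D$ and $\tC=N^2-B$. The residues are $c_x(D)=\frac12$ and $c_x(B)=\frac12x$. With $\partial_i$ acting on the $i$th argument, (\ref{S}) becomes
\begin{align}
\big({\cal S}_0+(d-2){\cal S}_1\big)J=\sum_{x=\pm i}\Big\{&\frac{125-100d}{512}xJ(x,x,x)+\frac{25+28d}{512}xJ(x,x,-x)\nonumber\\
&+\frac{7(d+1)}{32}xJ(x,0,0)-\frac{3d}{32}xJ(x,x,0)\nonumber\\
&+\frac x{128}\partial_2\partial_3J(x,0,0)-\frac1{16}\partial_3J(x,0,0)\Big\}+\frac18\partial_3J(i,-i,0)\,. \label{SGZ}
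\end{align}
Let $L=\ln(\kappa/\mu^4)=2\ell$ and $s_2=(2\sqrt3/9)\,{\rm Cl}_2(2\pi/3)$. At $x=i$, (\ref{Phi}) gives $x\Phi(x,x,x)=9s_2$ and ${\rm Re}\,x\Phi(x,x,-x)=2\pi^2/(5\sqrt5)$. The real parts needed in (\ref{SGZ}) are listed below. The last column is used later.
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & d=4 & d=3\\ \hline
xJ(x,x,x) & -\frac{15}8\ell^2+6\ell-\frac{51}8+\frac{15}{32}\pi^2+\frac{81}8s_2 & -\frac3{16}\pi\\
xJ(x,x,-x) & -\frac58\ell^2+\frac{15}8-\frac{23}{32}\pi^2+\frac{\sqrt5}4\pi^2 & \frac58\tan^{-1}\frac34-\frac12\\
xJ(x,0,0) & \frac18\ell^2-\frac12\ell+\frac58+\frac1{96}\pi^2 & \frac1{16}\pi\\
xJ(x,x,0) & -\frac12(\ell-1)^2+\frac18\pi^2 & 0\\
x\partial_2\partial_3J(x,0,0) & -\frac32\ell+\frac74 & \frac18\pi\\
\partial_3J(x,0,0) & \frac38\ell^2-\ell+\frac98+\frac1{32}\pi^2 & \frac18\pi\\
\partial_3J(i,-i,0) & \frac34\ell^2-\frac12\ell-\frac14+\frac3{16}\pi^2 & \frac12
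\end{array} \label{values}
\end{equation}
Together with $t_B=1-\ell$ and $t_C=-t_D=\pi/2$ this gives, on restoring $\kappa$,
\begin{equation}
W_A=\kappa\Big[\frac{35}{16}\ell^2-\frac{365}{48}\ell+\frac{2271}{256}-\frac{22275}{2048}s_2+\Big(\frac{137\sqrt5}{1024}-\frac{3487}{6144}\Big)\pi^2\Big]\,.
\end{equation}
For the quarks, with $x=i\sqrt\kappa$,
\begin{equation}
W_f=-2\,{\rm Re}\big[(x+2q)I_2(x,q,q)\big]+2\pi\sqrt\kappa\,ql_q+\kappa\big(\tfrac54-\tfrac23\ell\big)\,.
\end{equation}
We differentiate using (\ref{dI}) and insert (\ref{Psi}). With $r=m_f^2/\sqrt\kappa$ and $\rho=\sqrt{1+4ir}$, the gap equation of the unrefined theory is
\begin{align}
1={}&C_A\Big[\frac58-\frac38L\Big]a\nonumber\\
&+C_A^2\Big[\frac{3893}{1536}-\frac{22275}{4096}s_2+\Big(\frac{137\sqrt5}{2048}-\frac{3487}{12288}\Big)\pi^2-\frac{65}{48}L+\frac{35}{128}L^2\Big]a^2\nonumber\\
&+C_AT_F\sum_f\Big[-\frac{25}{24}+\frac7{12}L+\frac12l_q(l_q-L)+\frac\pi2r-2\,{\rm Re}\,\frac{(1+2ir+2r^2)\Psi}\rho\Big]a^2+O(a^3)\,. \label{GZ}
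\end{align}
The $C_A^2$ term agrees with the corrected value of \cite{6}, which supersedes the one quoted in \cite{8}. As $m_f\to0$ the last bracket tends to $-\frac{25}{24}+\frac7{12}L-\frac18L^2+\frac18\pi^2-\zeta(2)$, in agreement with \cite{5}.

For $m_f\neq0$ we disagree with the arXiv version of \cite{8}. By (\ref{I2}) and (\ref{dI}), the finite part of the integral with a doubled gluon line, $-\partial_x\bI_2(x,q,q)$, is
\begin{equation}
\tfrac12l_x^2-l_x+\tfrac12+\tfrac12\zeta(2)-\tfrac12l_q^2+l_xl_q+\frac{2(1+2ir)}\rho\Psi\,.
\end{equation}
Equation (3.35) of \cite{8} exceeds this by $4\ln[(1+\rho)/2]$. The excess carries over to their gap equation (4.1), whose $C_AT_F\Nf$ bracket contains $-2\ln|(1+\rho)/2|$ written in nested radicals. It vanishes for massless quarks, and their ghost calculation used the same master integrals, so neither of their checks could detect it.

Heavy quark decoupling does test the mass dependence, and we check it for general $m$ and $M$. For small $z=x/q$, (\ref{Phi}) gives
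\begin{equation}
q\Phi(q,q,x)=2-\ln z+z\big(\tfrac5{18}-\tfrac16\ln z\big)+O(z^2\ln z)\,.
\end{equation}
The moments $\nu_0$ and $\nu_1$ of $D$ do not depend on $\kappa$, while $\nu_2=m^4-\kappa$. Dropping terms which are independent of $\kappa$ or vanish as $q\to\infty$, we find
\begin{equation}
W_f=2l_q(m^2t_D+\kappa t_B)+\kappa\big(l_q^2+\tfrac43l_q+\tfrac{89}{36}\big)\,.
\end{equation}
By (\ref{de1}) and (\ref{oneloop}), ${\cal E}$ is then the vacuum energy of the theory without this quark, with parameters
\begin{equation}
\frac{\hat\kappa}\kappa=\frac{\hat m^2}{m^2}=1+\tfrac43T_Fl_qa\,,\qquad
\frac{\hat\kappa}{\hat a}=\frac\kappa a\Big[1-C_AT_F\big(\tfrac12l_q^2+\tfrac56l_q+\tfrac{89}{72}\big)a^2\Big]\,.
\end{equation}
Since $\kappa/a$ renormalizes with $Z_c$, the last bracket ought to be the decoupling coefficient of the ghost field. At $\mu=m_f$ that coefficient is indeed known to be $1-\frac{89}{72}C_AT_Fa^2$, \cite{19}.

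Next we test the dependence on the gluon mass, by putting $\kappa=0$ in (\ref{ghost}) and taking $m^2=1$ as the unit. The $\kappa'$ derivative of ${\cal S}J$ is
\begin{align}
&\tfrac{37}8J(1,0,0)-\tfrac{59}4J(1,1,0)+\tfrac{77}8J(1,1,1)+\tfrac14\partial_1J(1,0,0)+6\,\partial_1J(1,1,0)\nonumber\\
&\quad-\tfrac{33}4\partial_1J(1,1,1)+\tfrac94\partial_3J(1,0,0)-3\,\partial_3J(1,1,0)+\tfrac18\partial_2\partial_3J(1,0,0)\nonumber\\
&=\tfrac{19}8l^2-\tfrac78l-\tfrac{149}{32}+\tfrac{891}{64}s_2-\tfrac{11}{32}\zeta(2)\,,
\end{align}
where $l=\ln(m^2/\mu^2)$. The other terms of $W_A$ add $-\frac3{16}l^2-\frac{113}{48}l+\frac1{192}$. For massless quarks the coefficient of $-a^2$ in (\ref{ghost}) is therefore
\begin{align}
&C_A^2\Big[-\frac{893}{384}+\frac{891}{128}s_2-\frac{11}{64}\zeta(2)-\frac{155}{96}l+\frac{35}{32}l^2\Big]\nonumber\\
&+C_AT_F\Nf\Big[-\frac5{24}-\zeta(2)+\frac23l-\frac12l^2\Big]\,.
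\end{align}
This reproduces equation (3.6) of \cite{14}.

Finally, (\ref{exact}) also gives the refined gap equation in three dimensions. There $\bI_1=-4\pi\sqrt x$, and $\bI_2=-16\pi^2\ln(\sqrt x+\sqrt y+\sqrt z)$ plus a divergent constant, \cite{20}. In (\ref{exact}) the constant multiplies a polynomial in $m^2$, $M^2$, $q$ and $\kappa$ of mass dimension two, which cannot contain $\kappa$. It may therefore be dropped, and $\partial{\cal E}/\partial\kappa=0$ is a finite equation in elementary functions. For $m=M=m_f=0$ the last column of (\ref{values}) gives $\bJ/(16\pi^2)$, and each squared tadpole is $8\pi^2$. Hence
\begin{equation}
e_2=16\pi^2\sqrt\kappa\Big[\frac{917\pi}{4096}+\frac{17}{1536}+\frac{545}{2048}\tan^{-1}\frac34\Big]\,,\qquad e_f=-4\pi^3\sqrt\kappa\,,
\end{equation}
which reproduces equation (3.8) of \cite{7}.

\section{Discussion.}

We have extended the two loop Gribov gap equation to the refined Lagrangian, with independent masses for all quark flavours. The number of scales is not an obstacle, since after partial fractions each integral depends on at most three of them. The result agrees with four earlier calculations made by other methods: the gap equations in four and three dimensions, the ghost propagator of the gluon mass model, and the ghost decoupling coefficient. We know of no two loop result with $M\neq0$ to compare with. There the main test is the cancellation of the poles, including the one proportional to $\kappa M^2T_C$.

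We have treated $m$ and $M$ as parameters of the Lagrangian. In \cite{10} a field independent term proportional to $\gamma^2M^2$ is also included, to keep the theory inside the Gribov region. Such a term adds its $\kappa$ derivative to the gap equation and changes none of our graphs. To determine $m$ and $M$ dynamically at two loops, one would also need the $\kappa$ independent part of the vacuum energy, which is contained in (\ref{exact}), and the renormalization of the composite operator sources used in \cite{11}. We have not carried out that step.

\begin{thebibliography}{99}
\bibitem{1} V.N. Gribov, Nucl. Phys. {\bf B139} (1978), 1.
\bibitem{2} D. Zwanziger, Nucl. Phys. {\bf B323} (1989), 513; Nucl. Phys. {\bf B399} (1993), 477.
\bibitem{3} N. Maggiore \& M. Schaden, Phys. Rev. {\bf D50} (1994), 6616.
\bibitem{4} D. Dudal, R.F. Sobreiro, S.P. Sorella \& H. Verschelde, Phys. Rev. {\bf D72} (2005), 014016.
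\bibitem{5} J.A. Gracey, Phys. Lett. {\bf B632} (2006), 282; erratum, Phys. Lett. {\bf B686} (2010), 319.
\bibitem{6} J.A. Gracey, JHEP {\bf 02} (2010), 009, arXiv:0909.3411.
\bibitem{7} J.A. Gracey, arXiv:1010.1104.
\bibitem{8} F.R. Ford \& J.A. Gracey, arXiv:0906.3222.
\bibitem{9} A. Cucchieri \& T. Mendes, Phys. Rev. Lett. {\bf 100} (2008), 241601; Phys. Rev. {\bf D78} (2008), 094503.
\bibitem{10} D. Dudal, S.P. Sorella, N. Vandersickel \& H. Verschelde, Phys. Rev. {\bf D77} (2008), 071501; D. Dudal, J.A. Gracey, S.P. Sorella, N. Vandersickel \& H. Verschelde, Phys. Rev. {\bf D78} (2008), 065047.
\bibitem{11} D. Dudal, S.P. Sorella \& N. Vandersickel, Phys. Rev. {\bf D84} (2011), 065039; D. Dudal, C.P. Felix, L.F. Palhares, F. Rondeau \& D. Vercauteren, arXiv:1901.11264.
\bibitem{12} A.D. Pereira, arXiv:2611.10303, and references therein.
\bibitem{13} N. Barrios, B.W. Mintz, L.F. Palhares \& M. Pel\'aez, arXiv:2612.44196.
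\bibitem{14} J.A. Gracey, J. Phys. {\bf A47} (2014), 445401, arXiv:1409.0455.
\bibitem{15} C. Ford, I. Jack \& D.R.T. Jones, Nucl. Phys. {\bf B387} (1992), 373.
\bibitem{16} A.I. Davydychev \& J.B. Tausk, Nucl. Phys. {\bf B397} (1993), 123.
\bibitem{17} S.P. Martin, Phys. Rev. {\bf D65} (2002), 116003; Phys. Rev. {\bf D68} (2003), 075002.
\bibitem{18} M.A.L. Capri, D. Dudal, M.S. Guimaraes, L.F. Palhares \& S.P. Sorella, Phys. Lett. {\bf B719} (2013), 448.
\bibitem{19} K.G. Chetyrkin, B.A. Kniehl \& M. Steinhauser, hep-ph/9708255; A.G. Grozin, arXiv:1212.5144, section 3.3.
\bibitem{20} A.K. Rajantie, Nucl. Phys. {\bf B480} (1996), 729.
\end{thebibliography}
\end{document}
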